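\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Si}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Non-existence Phenomena in the $SU(3)$ Toda System at Critical Parameters on Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We consider the $SU(3)$ Toda system on a compact Riemann surface, with Neumann conditions if the boundary is not empty, at the critical parameters, which the general existence and degree theorems exclude. We prove that on every surface, and for every critical parameter, there are smooth positive potentials for which the system has no solution. Combined with known existence theorems, this gives two exact criteria. On a closed surface of positive genus, the system is solvable for all positive potentials if and only if its parameter is not critical. On any closed surface, the mean field equation is solvable for all positive potentials if and only if its parameter is not a positive multiple of $8\pi$. For the potentials we construct, every sequence of solutions whose parameters approach the critical one blows up, and only partial blow-up occurs. At the first critical value we prove non-existence for the Toda system of every simple Lie algebra.

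\tableofcontents

\section{Introduction}

Let $(\Si,g)$ be a compact connected Riemann surface whose boundary is smooth or empty. We are concerned with the $SU(3)$ Toda system
\begin{equation}\label{eq:toda}
\left\{\begin{array}{ll}
-\Delta_g u_1=2\rho_1\Big(\frac{V_1e^{u_1}}{\int_\Si V_1e^{u_1}dv_g}-\frac1{|\Si|_g}\Big)-\rho_2\Big(\frac{V_2e^{u_2}}{\int_\Si V_2e^{u_2}dv_g}-\frac1{|\Si|_g}\Big)&\text{in }\mathring\Si,\\[2mm]
-\Delta_g u_2=2\rho_2\Big(\frac{V_2e^{u_2}}{\int_\Si V_2e^{u_2}dv_g}-\frac1{|\Si|_g}\Big)-\rho_1\Big(\frac{V_1e^{u_1}}{\int_\Si V_1e^{u_1}dv_g}-\frac1{|\Si|_g}\Big)&\text{in }\mathring\Si,\\[2mm]
\pa_{\nu_g}u_1=\pa_{\nu_g}u_2=0&\text{on }\pa\Si,
\end{array}\right.
\end{equation}
with parameters $\rho_1,\rho_2\ge0$ and smooth positive potentials $V_1,V_2$. The system describes holomorphic curves in $\C\mathbb P^2$ and a limit of non-abelian Chern--Simons vortices; see \cite{LWY,Yang}. For $\rho_2=0$ and $\beta=2\rho_1$ it reduces to the mean field equation
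\begin{equation}\label{eq:mf}
-\Delta_gu=\beta\Big(\frac{Ve^u}{\int_\Si Ve^udv_g}-\frac1{|\Si|_g}\Big).
\end{equation}
Set $\varrho=4\pi$ if $\Si$ is closed and $\varrho=2\pi$ otherwise. The set of critical parameters is
\[
\Lambda=\big(\varrho\N_+\times[0,\infty)\big)\cup\big([0,\infty)\times\varrho\N_+\big).
\]

Away from $\Lambda$ much is known. On closed surfaces the normalized solutions form a compact set \cite{JLW,BaMan}. Equation \eqref{eq:mf} is solvable on every closed surface if $\beta\notin8\pi\N_+$ \cite{CL03,Dj}, and \eqref{eq:toda} is solvable on every closed surface of positive genus if $\rho\notin\Lambda$ \cite{BJMR}. The Leray--Schauder degree of \eqref{eq:toda} has recently been computed for all non-critical parameters by Lee, Li, Wei, Yang and Zhang \cite{LLWYZ}. For surfaces with boundary we refer to \cite{HJM,HWZ}. These existence results place no restriction on the positive potentials.

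As $\rho$ approaches $\Lambda$, solutions may blow up. We write
\[
f_i=\frac{\rho_iV_ie^{u_i}}{\int_\Si V_ie^{u_i}dv_g}
\]
for the mass densities. Along a sequence of solutions for which the measures $f_i\,dv_g$ converge, the \emph{local masses} at a point $x$ are the masses that the limit measures give to $\{x\}$. The blow-up at $x$ is \emph{partial} if only one local mass is positive; otherwise it is asymmetric or full. Partial blow-up solutions were constructed by D'Aprile, Pistoia and Ruiz \cite{DPR} in planar domains, and by Hu, Ahmedou and Bartsch \cite{HAB} on surfaces with boundary. Asymmetric ones were constructed on symmetric surfaces in \cite{HZ}.

This leaves the question whether the condition $\rho\notin\Lambda$ is needed for existence, or only for the proofs. In the scalar case it goes back to Kazdan and Warner \cite{KW}, who used the conformal vector fields of the round sphere to find positive potentials for which \eqref{eq:mf} with $\beta=8\pi$ has no solution. For general surfaces, sufficient conditions for existence at critical parameters are given in \cite{DJLW,CL02,CL03} for \eqref{eq:mf}, and in \cite{JLW,LiLi,Zhu} for \eqref{eq:toda}. The non-existence results in positive genus that we know of all concern singular potentials. Lin and Wang \cite{LW} treated a potential that vanishes at a point of a rectangular torus. Carlotto \cite{Ca} and Battaglia and Malchiodi \cite{BaMal} treated potentials with an almost non-integrable pole; see also \cite{MP}. We are not aware of an earlier example of a smooth positive potential without solutions on a closed surface of positive genus, even for \eqref{eq:mf} with $\beta=8\pi$ on a flat torus.

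Our main result shows that every critical parameter is obstructed on every surface.

\begin{thm}\label{thm:main}
Let $(\Si,g)$ be a compact Riemann surface, with or without boundary, and let $M>0$. There exist smooth positive functions $V_1,V_2$ and constants $r,C>0$ with the following properties.
\begin{itemize}
\item[(i)] If $\rho\in[0,M]^2$ and $\rho_1\in\varrho\N_+$, then \eqref{eq:toda} has no solution.
\item[(ii)] If $u$ solves \eqref{eq:toda} for some $\rho\in[0,M]^2$, then on each geodesic ball of radius $r$ at least one of $f_1,f_2$ is bounded by $C$.
\end{itemize}
\end{thm}

Exchanging the indices covers the other half of $\Lambda$. Together with the existence theorems of \cite{BJMR} and \cite{Dj}, part (i) gives two exact criteria.

\begin{cor}\label{cor:toda}
Let $\Si$ be closed and of positive genus, and let $\rho\in(0,\infty)^2$. Then \eqref{eq:toda} is solvable for all smooth positive $V_1,V_2$ if and only if $\rho\notin\Lambda$.
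\end{cor}

\begin{cor}\label{cor:mf}
Let $\Si$ be any closed Riemann surface and let $\beta>0$. Then \eqref{eq:mf} is solvable for all smooth positive $V$ if and only if $\beta\notin8\pi\N_+$.
\end{cor}

The constructions in \cite{DPR,HAB} produce particular families with partial blow-up. For our potentials there is no other behaviour near the critical parameter.

\begin{cor}\label{cor:blow}
Let $\Si$ be a compact Riemann surface and let $\rho\in\Lambda$. There are smooth positive potentials for which every sequence of solutions of \eqref{eq:toda} with $\rho^k\to\rho$ satisfies $\max_\Si(f_1^k+f_2^k)\to\infty$, and the blow-up is partial at every point. If $\Si$ is closed and of positive genus, such solutions exist for every sequence $\rho^k\to\rho$ in $(0,\infty)^2\setminus\Lambda$.
\end{cor}

The potentials are explicit. On a closed surface we use smooth functions $\phi_1,\phi_2$ satisfying the following hypotheses.
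\begin{itemize}
\item[(C1)] {\it The function $\phi_1$ attains its maximum at a single point $p$, and this maximum is non-degenerate.}
\item[(C2)] {\it The functions $\phi_1$ and $\phi_2$ have no common critical point.}
\item[(C3)] {\it We have $\Delta_g\phi_1>0$ at every critical point of $\phi_1$ other than $p$, and at every critical point of $\phi_1+\phi_2$.}
\end{itemize}
Such pairs exist on every closed surface (Lemma \ref{lem:phi}).

\begin{thm}\label{thm:steep}
Let $\Si$ be closed and assume (C1)--(C3). For every $M>0$ there is $t_0$ such that the conclusions of Theorem \ref{thm:main} hold for
\[
V_i=h_ie^{t\phi_i},\qquad t\ge t_0,\qquad \|\log h_i\|_{C^{2,1}(\Si)}\le M\qquad(i=1,2),
\]
with $r$ and $C$ depending on $t$ and $M$ but not on $h_1,h_2$.
\end{thm}

In particular, non-existence persists on a $C^3$-open set of potentials. As an example, on the torus $\R^2/2\pi\Z^2$ equation \eqref{eq:mf} with
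\begin{equation}\label{eq:example}
V(x)=\exp\big(t(2+\cos x_1)(2+\cos x_2)\big)
\end{equation}
has no solution for $\beta=8\pi,16\pi,\dots,8\pi k$, once $t$ is large in terms of $k$.

At the first critical value the result holds in every rank. For a Cartan matrix $A=(A_{ij})$ of size $n$, consider
\begin{equation}\label{eq:gen}
-\Delta_gu_i=\sum_{j=1}^nA_{ij}\Big(f_j-\frac{\rho_j}{|\Si|_g}\Big)\ \text{ in }\mathring\Si,\qquad\pa_{\nu_g}u_i=0\ \text{ on }\pa\Si,\qquad i=1,\dots,n.
\end{equation}

\begin{thm}\label{thm:rank}
Let $A$ be the Cartan matrix of a simple Lie algebra, let $\Si$ be a compact Riemann surface, and fix an index $i$ and $M>0$. There are smooth positive potentials for which \eqref{eq:gen} has no solution with $\rho\in[0,M]^n$ and $\rho_i=\varrho$.
\end{thm}

We outline the proof of Theorem \ref{thm:steep}. For large $t$, the first component of any solution consists of a piece at the peak $p$ and of $N\ge0$ thin bubbles elsewhere. To the solution we attach a small number $\Theta$ that bounds $f_1$ away from these pieces. The mass outside the peak differs from $4\pi N$ by an error between $-C\Theta$ and $C\Theta\log\frac1\Theta$. The lower bound has no logarithm because of (C3) and Bol's isoperimetric inequality. The mass $m$ at the peak satisfies
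\[
m\gg\Theta\qquad\text{and}\qquad4\pi-m\gg\Theta\log\tfrac1\Theta .
\]
Hence the total mass is never a multiple of $4\pi$.

The estimates outside the peak do not apply to asymmetric or full blow-up, so these must be ruled out. At the length scale $1/t$, the two conserved quantities of the Toda system force a certain third order differential operator to have constant coefficients. By (C2) its characteristic polynomial has no triple root, and this leaves room only for separated simple bubbles.

Several ingredients come from earlier work. The use of one dominant point to obstruct solvability appears, for singular potentials, in \cite{Ca,BaMal}. The order $\Theta\log\frac1\Theta$ and the role of the sign of $\Delta_g\log V$ come from the sharp estimates of Chen and Lin \cite{CL02}. The conserved quantities are the $W$-invariants, used for classification in \cite{LWY} and for local masses with constant coefficients in \cite{Nie}. Passing from an equilibrium of point charges to a differential operator is the method of Mukhin and Varchenko \cite{MV}. The deformation $e^{t\phi}$ is modelled on Witten's \cite{Wi}.

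\begin{rem}
The bound $M$ cannot be dropped. In positive genus, it follows from \cite{CL02,CL03} that for fixed $V$ equation \eqref{eq:mf} is solvable at $\beta=8\pi k$ for all large $k$. We do not know whether Theorem \ref{thm:rank} extends to the higher critical values for Lie algebras other than $A_1$ and $A_2$. Our treatment of the conserved quantities covers only those of order two and three.
\end{rem}

\section{Preliminary}

In Sections 2--4 the surface is closed. Surfaces with boundary are reduced to this case in the Appendix.

\subsection{The isothermal coordinates and Green's function}

We write $B^g_r(x)$ for geodesic balls. Around each point we fix an isothermal chart with image containing the closed unit disc, in which $g=e^{\varphi}|dx|^2$, and $B_r(x)$ denotes a Euclidean disc in such a chart. Let $G$ be the Green's function of $-\Delta_g$ with zero mean, and put $Gf=\int_\Si G(\cdot,y)f(y)\,dv_g(y)$. We have
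\begin{equation}\label{eq:G}
-C\le G(x,y)\le\frac1{2\pi}\log\frac1{d_g(x,y)}+C,
\end{equation}
and in a chart $G(x,y)+\frac1{2\pi}\log|x-y|$ is smooth. For a function $q$ in a chart we set
\[
\Gamma q(x)=\frac1{2\pi}\int\log|x-y|\,q(y)\,dy.
\]

\subsection{The integral form of the system}\label{sec:setting}

Until the end of Section 3 we treat the general system \eqref{eq:gen}. We use only that $A_{ii}=2$, that the other entries are non-positive integers, and that $d_iA_{ij}=d_jA_{ji}$ for some $d_i>0$. We assume (C1) and (C2), put $\phi_j=\phi_2$ for all $j\ge2$, and normalize $\max\phi_j=0$.

Consider a sequence $t\to\infty$ and, for each $t$, a solution with
\[
V_j=h_je^{t\phi_j},\qquad\|\log h_j\|_{C^{2,1}}\le M,\qquad0\le\rho_j\le M,\qquad\rho_1>0 .
\]
The solution, $h_j$ and $\rho_j$ all depend on $t$. We pass to subsequences freely, and $C,c$ are positive constants independent of $t$. By Green's representation formula,
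\begin{equation}\label{eq:int}
f_i=\lambda_ih_ie^{t\phi_i}\exp\Big(\sum_jA_{ij}Gf_j\Big),\qquad\int_\Si f_i\,dv_g=\rho_i,
\end{equation}
with constants $\lambda_i\ge0$ and $\lambda_1>0$. We may assume that $f_j\,dv_g$ converges weakly to a measure $\mu_j$.

In a chart we write $F_j=e^\varphi f_j$, so that $F_j\,dx=f_j\,dv_g$. Then
\begin{equation}\label{eq:local}
-\Delta\log F_1=\sum_jA_{1j}F_j-\ell,\qquad\ell=t\Delta\phi_1+O(1).
\end{equation}
In particular, for large $t$,
\begin{equation}\label{eq:sub}
-\Delta\log F_1\le2F_1\quad\text{near every point at which }\Delta_g\phi_1>0 .
\end{equation}

\subsection{Two classical results}

\begin{thm}[Bol's inequality; see \cite{Ban,Su}]\label{thm:bol}
Let $B$ be a disc, and let $v\in C^2(\overline B)$ satisfy $-\Delta v\le2e^v$. Then $m=\int_Be^v\,dx$ satisfies
\[
m(4\pi-m)\le\Big(\int_{\pa B}e^{v/2}\,ds\Big)^2.
\]
\end{thm}

\begin{thm}[Li \cite{Li}]\label{thm:li}
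Let $-\Delta v_k=K_ke^{v_k}$ on a closed disc $\overline B$ centred at $0$, where $\log K_k$ is bounded in $C^1(\overline B)$. Assume that $K_ke^{v_k}dx\rightharpoonup8\pi\delta_0$ and that the oscillation of $v_k$ on $\pa B$ is bounded. Then there are $z_k\to0$ and $\eta_k\to0$ such that
\[
\Big|v_k(z)-\log\frac{\eta_k^2}{(\eta_k^2+|z-z_k|^2)^2}\Big|\le C\qquad\text{on }\overline B.
\]
\end{thm}

\section{Concentration for steep potentials}

\subsection{A pointwise bound and a balance law}

The first lemma is a quantitative form of the small mass estimate of Brezis and Merle \cite{BM}. Its constants do not depend on the particular solution.

\begin{lem}\label{lem:point}
We have $\lambda_j\le t^C$. For every $\ep\in(0,1]$ there is $C_\ep$ such that
\[
\int_{B^g_{\ep/t}(x)}f_j\,dv_g\le1\qquad\Longrightarrow\qquad f_j(x)\le t^{C_\ep}\lambda_je^{t\phi_j(x)}.
\]
In particular, if $\phi_j(x_0)<0$ and $\mu_j(\{x_0\})<1$, then $f_j\to0$ uniformly near $x_0$.
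\end{lem}

\begin{proof}
We may assume $\lambda_j>0$. Consider the ball of radius $1/t$ around a maximum point of $\phi_j$. On this ball $t\phi_j\ge-C$, and by \eqref{eq:G} the average of each $Gf_k$ lies between $-C$ and $C\log t$. So the average of $\log f_j$ is at least $\log\lambda_j-C\log t$. By Jensen's inequality this average is at most $\log(CMt^2)$. Hence $\lambda_j\le t^C$.

Since $A_{jk}\le0$ for $k\ne j$, \eqref{eq:G} and \eqref{eq:int} give
\begin{equation}\label{eq:up}
f_j\le C\lambda_je^{t\phi_j}e^{2Gf_j}.
\end{equation}
Let $B=B^g_{\ep/t}(x)$ and $B'=B^g_{\ep/2t}(x)$. On $B'$ we have $Gf_j\le G(f_j1_B)+C_\ep\log t$. The mass of $f_j1_B$ is at most $1$, so Jensen's inequality gives
\[
\int_\Si e^{4G(f_j1_B)}dv_g\le C+C\sup_y\int_\Si d_g(\cdot,y)^{-2/\pi}dv_g\le C .
\]
By \eqref{eq:up}, $\|f_j\|_{L^2(B')}\le t^{K}$ for some $K=K(\ep)$. Now split the integral $Gf_j(x)$ at distance $t^{-K-2}$ from $x$. We use the Cauchy--Schwarz inequality on the inner part and \eqref{eq:G} on the outer part. This gives $Gf_j(x)\le C_\ep\log t$, and \eqref{eq:up} completes the proof.
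\end{proof}

\begin{lem}\label{lem:force}
For every $x_0\in\Si$ we have $\sum_jd_j\,\mu_j(\{x_0\})\,\nabla\phi_j(x_0)=0$.
\end{lem}

\begin{proof}
Let $Y$ be a smooth vector field. Differentiate \eqref{eq:int} along $Y$, multiply by $d_i$, integrate, and sum over $i$. The left side is $-\sum_id_i\int_\Si f_i\operatorname{div}Y\,dv_g=O(1)$. By the symmetry of $d_iA_{ij}$, the terms containing $G$ add up to
\[
\frac12\sum_{i,j}d_iA_{ij}\iint f_i(x)f_j(y)\big(Y(x)\cdot\nabla_xG+Y(y)\cdot\nabla_yG\big).
\]
The kernel is bounded, because in a chart its singular part is
\[
-\frac1{2\pi}\,\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}.
\]
Hence $t\sum_jd_j\int_\Si f_j\,Y\cdot\nabla\phi_j\,dv_g=O(1)$. Dividing by $t$, we find that the vector-valued measure $\sum_jd_j\nabla\phi_j\,\mu_j$ vanishes.
\end{proof}

We now fix the neighbourhood of the peak. By (C2), $\nabla\phi_2(p)\ne0$. Therefore $\phi_2(p)<0$, and Lemma \ref{lem:force} gives $\mu_j(\{p\})=0$ for $j\ge2$. Choose $r_0\in(0,\frac1{100})$ so small that, on $\overline B_{21r_0}(p)$, the Hessian of $\phi_1$ in the chart is negative definite and $\phi_2<0$, and that
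\begin{equation}\label{eq:r0}
\mu_1\big(\overline B_{21r_0}(p)\setminus\{p\}\big)<1,\qquad\mu_j\big(\overline B_{21r_0}(p)\big)<1\quad(j\ge2).
\end{equation}
By (C1) there is $\delta>0$ with $\phi_1\le-2\delta$ outside $B_{r_0}(p)$. We define
\begin{equation}\label{eq:Theta}
\Theta=\lambda_1e^{-\delta t},\qquad L=\log\frac1\Theta .
\end{equation}
Lemma \ref{lem:point} shows that $\Theta\to0$. It also shows that, for fixed $\ep$ and large $t$,
\begin{equation}\label{eq:small}
x\notin B_{r_0}(p)\ \text{ and }\int_{B^g_{\ep/t}(x)}f_1\,dv_g\le1\qquad\Longrightarrow\qquad f_1(x),\,F_1(x)\le\Theta .
\end{equation}

\subsection{A local Pohozaev identity}

\begin{defi}
Consider discs $B_r=B_r(x_t)$ in a chart, with $c/t\le r\le\frac1{100}$. We call them \emph{isolated} if, for large $t$,
\[
F_1\le\Theta\ \text{ on }B_{20r}\setminus B_r,\qquad F_j\le1\ \text{ and }\ \phi_j\le-c\ \text{ on }B_{20r}\quad(j\ge2).
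\]
\end{defi}

Given an isolated disc, let $\chi$ be a cut-off function with $0\le\chi\le1$ that equals $1$ on $B_{3r}$, is supported in $B_{4r}$, and satisfies $|\nabla\chi|\le C/r$. We put $F=\chi F_1$ and define its mass, centre and variance by
\[
m=4\pi\sigma=\int F\,dx,\qquad\bar x=\frac1m\int xF\,dx,\qquad s^2=\frac1m\int|x-\bar x|^2F\,dx .
\]
By Jensen's inequality, $\Gamma F(x)\le\sigma\log(|x-\bar x|^2+s^2)$. Therefore
\begin{equation}\label{eq:jensen}
Gf_1(x)\ge-C-\sigma\log(|x-\bar x|^2+s^2)\qquad\text{on }B_{20r}.
\end{equation}

We have no lower bound for $s$ in terms of $t$. For this reason the error term in the next lemma must be free of factors $\log\frac1s$.

\begin{lem}\label{lem:poho}
If $B_r$ is isolated and $\sigma\ge\frac12$, then
\[
2m(\sigma-1)=t\int(x-\bar x)\cdot\big(\nabla\phi_1(x)-\nabla\phi_1(\bar x)\big)F\,dx+O\big(r^{-2}s^2+\Theta\big).
\]
\end{lem}

\begin{proof}
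The mass of $F$ outside $B_r$ tends to $0$, so $\bar x\in B_{2r}$ for large $t$.

We first show that the neighbouring components are small near $\bar x$. Let $j\ge2$ with $A_{1j}\ne0$, so that $A_{j1}\le-1$. Since $F_j\le1$ on $B_{20r}$, we have $Gf_j\le C\log t$ on $B_{15r}$. From \eqref{eq:int}, \eqref{eq:jensen} and $\lambda_j\le t^C$ we obtain, for large $t$,
\begin{equation}\label{eq:partner}
F_j(y)\le t^Ce^{-ct}\big(|y-\bar x|^2+s^2\big)^\sigma\le|y-\bar x|+s\qquad\text{on }B_{15r}.
\end{equation}

On $B_{4r}$ we write
\[
\log F_1=t\phi_1-2\Gamma F+\Gamma q+w,\qquad q=-\Big(2(1-\chi)F_1+\sum_{j\ge2}A_{1j}F_j\Big)1_{B_{15r}}.
\]
The function $w$ collects $\log(\lambda_1h_1e^\varphi)$, the regular part of $G$, and the potential of the mass outside $B_{15r}$. Hence $|D^2w|\le Cr^{-2}$ on $B_{4r}$. The function $(1-\chi)F_1$ is at most $1$ on $B_{15r}$ and vanishes on $B_r(\bar x)$. Together with \eqref{eq:partner}, this gives $|q(y)|\le C(r^{-1}|y-\bar x|+s)$. For $x\in B_{4r}$ and $d=|x-\bar x|$ it follows that
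\[
|\nabla\Gamma q(x)-\nabla\Gamma q(\bar x)|\le Cd\sup_{B_{2d}(\bar x)}|q|+Cd\int_{|y-\bar x|>2d}\frac{|q(y)|}{|y-\bar x|^2}\,dy\le Cd\Big(1+s\log\frac1d\Big).
\]
The function $\tau\mapsto\tau\log\frac1\tau$ is concave, so $\int d^2\log\frac1d\,F\,dx\le ms^2\log\frac1s$. Also $s\log\frac1s\le1$. Since $\int(x-\bar x)F\,dx=0$, we may subtract the gradient at $\bar x$, and we obtain
\[
\int(x-\bar x)\cdot\nabla(\Gamma q+w)\,F\,dx=O(r^{-2}s^2).
\]
Symmetrizing the double integral gives $\int(x-\bar x)\cdot\nabla\Gamma F\,F\,dx=m^2/4\pi=m\sigma$. Finally,
\[
-2m=\int(x-\bar x)\cdot\nabla F\,dx=\int(x-\bar x)\cdot\nabla\log F_1\,F\,dx+\int(x-\bar x)\cdot\nabla\chi\,F_1\,dx ,
\]
and the last integral is $O(\Theta)$. Inserting the decomposition of $\log F_1$ proves the lemma.
\end{proof}

\subsection{The mass at the peak}

By \eqref{eq:r0}, \eqref{eq:small} and Lemma \ref{lem:point}, the disc $B_{r_0}(p)$ is isolated. We denote its mass $m$ by $4\pi\sigma_0$.

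\begin{prop}\label{prop:peak}
We have
\[
\frac{\sigma_0}\Theta\to+\infty\qquad\text{and}\qquad\frac{1-\sigma_0}{\Theta L}\to+\infty .
\]
\end{prop}

\begin{proof}
Choose $r_1\in(0,r_0/2)$ with $\phi_1\ge-\delta/2$ on $B_{2r_1}(p)$. On this disc $Gf_j\le C$ for $j\ge2$, because $F_j\le1$ on $B_{20r_0}(p)$. So \eqref{eq:int} gives
\begin{equation}\label{eq:low}
F_1\ge c\,e^{\delta t/2}\,\Theta\,e^{2Gf_1}\qquad\text{on }B_{2r_1}(p).
\end{equation}
Since $Gf_1\ge-C$, we obtain $\sigma_0\ge c\,e^{\delta t/2}\Theta$. This is the first assertion.

Suppose that the second assertion fails, so that $1-\sigma_0\le C\Theta L$ along a subsequence. Then $\sigma_0\ge\frac12$. Lemma \ref{lem:poho} and the uniform concavity of $\phi_1$ give
\[
c\,t\,s^2\le2m(1-\sigma_0)+Cs^2+C\Theta ,
\]
and hence
\begin{equation}\label{eq:sup}
s^2\le C\Theta L .
\end{equation}
By \eqref{eq:r0} and Lemma \ref{lem:point}, $f_1\to0$ locally uniformly on $B_{21r_0}(p)\setminus\{p\}$. Thus $\bar x\to p$, and the annulus
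\[
\mathcal A=\{\Theta^{1/4}\le|x-\bar x|\le r_1\}
\]
lies in $B_{2r_1}(p)$. On $\mathcal A$ we have $s\le|x-\bar x|$ by \eqref{eq:sup}, and
\[
|x-\bar x|^{4(1-\sigma_0)}\ge e^{-(1-\sigma_0)_+L}\ge e^{-C\Theta L^2}\ge\tfrac12 .
\]
Hence \eqref{eq:jensen} and \eqref{eq:low} give $F_1\ge c\,e^{\delta t/2}\Theta\,|x-\bar x|^{-4}$ on $\mathcal A$. Consequently
\[
ms^2\ge\int_{\mathcal A}|x-\bar x|^2F_1\,dx\ge c\,e^{\delta t/2}\,\Theta L ,
\]
which contradicts \eqref{eq:sup}.
\end{proof}

\section{The bubbles away from the peak}

In this section $n=2$ and $A=\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$. The case $\rho_2=0$ is allowed.

\subsection{The limit configuration}

Let $x_t\to x_0$. In the chart at $x_0$, identified with a subset of $\C$, put
\[
\tilde F_j(z)=t^{-2}F_j(x_t+z/t).
\]
Along a subsequence, $\tilde F_j\,dz$ converges to a finite measure $\nu_j$ on $\C$, when tested against compactly supported functions.

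\begin{prop}\label{prop:cluster}
Assume that $\phi_1(x_0)<0$ and $\phi_2(x_0)<0$.
\begin{itemize}
\item[(a)] Each $\nu_j$ is either zero or of the form $4\pi\delta_{z_j}$. If both are non-zero, then $z_1\ne z_2$.
\item[(b)] If $\nu_1\ne0$, then $x_0$ is a critical point of $\phi_1$ or of $\phi_1+\phi_2$.
\item[(c)] Away from the atoms, $\nabla\log\tilde F_1$ is locally uniformly bounded.
\end{itemize}
\end{prop}

\begin{proof}
A prime denotes $\pa=\pa/\pa z$.

\medskip
\noindent{\it Step 1. The limit fields.}
Let $Z$ be the finite set of points to which $\nu_1$ or $\nu_2$ gives mass at least $1$. By Lemma \ref{lem:point}, $\tilde F_j\to0$ locally uniformly on $\C\setminus Z$. Therefore $\nu_j=4\pi\sum_{y\in Z}n_j(y)\delta_y$ with real numbers $n_j(y)\ge0$.

Define
\[
P_j=\sum_k(A^{-1})_{jk}\log(V_ke^\varphi)+Gf_j,
\]
regarded as a function of $z$ through $x=x_t+z/t$. By \eqref{eq:int}, $\tilde F_j$ is a constant multiple of $e^{(AP)_j}$. Put
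\[
a_t=-\pa P_1,\qquad b_t=\pa P_2,\qquad E_j=\tfrac14\tilde F_j .
\]
Then
\begin{equation}\label{eq:first}
\begin{aligned}
\db a_t&=E_1-\kappa_1,&\qquad E_1'&=-(2a_t+b_t)E_1,\\
\db b_t&=-E_2+\kappa_2,&\qquad E_2'&=(a_t+2b_t)E_2 .
\end{aligned}
\end{equation}
The functions $\kappa_j$ come from $\Delta\log(V_ke^\varphi)$ and from the constants $\rho_j/|\Si|_g$. Before rescaling these terms are $O(t)$ in $C^{0,1}$. Hence $\kappa_j=O(1/t)$ in $C^{0,1}_{loc}(\C)$. Moreover,
\begin{equation}\label{eq:cauchy}
a_t=a^0+\frac1{4\pi}\int\frac{\tilde F_1(y)}{z-y}\,dy+o(1),\qquad b_t=b^0-\frac1{4\pi}\int\frac{\tilde F_2(y)}{z-y}\,dy+o(1).
\end{equation}
Here the integrals extend over the rescaled chart, the errors tend to $0$ in $C^1_{loc}(\C)$, and the constants are determined by
\begin{equation}\label{eq:a0}
-2a^0-b^0=\pa\phi_1(x_0),\qquad a^0+2b^0=\pa\phi_2(x_0).
\end{equation}
It follows that $a_t$ and $b_t$ are bounded in $L^1_{loc}(\C)$ and converge locally uniformly on $\C\setminus Z$ to
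\[
a=a^0+\sum_{y\in Z}\frac{n_1(y)}{z-y},\qquad b=b^0-\sum_{y\in Z}\frac{n_2(y)}{z-y}.
\]
This proves (c). By \eqref{eq:first}, also $\nabla\tilde F_j\to0$ locally uniformly on $\C\setminus Z$. So the convergence holds in $C^1_{loc}(\C\setminus Z)$.

\medskip
\noindent{\it Step 2. Two conservation laws.}
For any functions $a,b$ we have
\begin{equation}\label{eq:D}
\mathcal D:=(\pa-b)(\pa+a+b)(\pa-a)=\pa^3+T_2\,\pa+T_3,
\end{equation}
where
\[
S=-a'-a^2-ab,\qquad T_2=S+b'-b^2,\qquad T_3=S'-bS .
\]
Let $S_t,T_{2,t},T_{3,t}$ be these expressions for $a_t,b_t$, and put
\[
R_t=\kappa_1'+(2a_t+b_t)\kappa_1-a_t\kappa_2 .
\]
From \eqref{eq:first} we get $\db S_t=a_tE_2+R_t$. We then get, in the sense of distributions,
\begin{equation}\label{eq:cons}
\db T_{2,t}=R_t+\kappa_2'-2b_t\kappa_2,\qquad\db T_{3,t}=R_t'-b_tR_t-\kappa_2S_t .
\end{equation}
Indeed, the coefficient of $E_2$ is $a_t-(a_t+2b_t)+2b_t=0$ in the first identity, and it is $a_t'+a_t(a_t+2b_t)+S_t-a_tb_t=0$ in the second.

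We claim that both right sides in \eqref{eq:cons} tend to $0$ as distributions on all of $\C$. For the terms that are at most linear in $a_t,b_t$ and their derivatives,  we move the derivatives onto the test function, or once onto $\kappa_j$. The claim then follows from the $L^1_{loc}$ bound and from $\kappa_j\to0$ in $C^{0,1}_{loc}$.

The remaining terms are products of some $\kappa_j$ with $a_t^2$, $a_tb_t$ or $b_t^2$. Let $\zeta$ be a Lipschitz function supported in a fixed disc. Its Cauchy transform $\hat\zeta(y)=\int\zeta(z)(z-y)^{-1}dz$ is Lipschitz on $\C$, with constant at most $C\|\zeta\|_{C^{0,1}}$. Hence, for $y\ne\tilde y$,
\[
\Big|\int\frac{\zeta(z)\,dz}{(z-y)(z-\tilde y)}\Big|=\Big|\frac{\hat\zeta(y)-\hat\zeta(\tilde y)}{y-\tilde y}\Big|\le C\|\zeta\|_{C^{0,1}} .
\]
By \eqref{eq:cauchy}, Fubini's theorem and the bound on the masses,
\[
\Big|\int\zeta a_t^2\Big|+\Big|\int\zeta a_tb_t\Big|+\Big|\int\zeta b_t^2\Big|\le C\|\zeta\|_{C^{0,1}} .
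\]
Taking for $\zeta$ the product of $\kappa_j$ with a test function proves the claim.

Let $T_2,T_3$ be the rational functions associated with the limits $a,b$. By Step 1, $T_{k,t}\to T_k$ as distributions on $\C\setminus Z$. If $\zeta\in C_c^\infty(\C)$ is holomorphic near $Z$, then $\db\zeta$ is supported in $\C\setminus Z$, and the claim gives $\int T_k\,\db\zeta=0$. Choose $\zeta$ equal to $(z-y)^l$ near one point $y\in Z$ and to $0$ near the others. Then $(z-y)^lT_k$ has zero residue at $y$ for every $l\ge0$. So $T_2$ and $T_3$ have no poles. They are bounded at infinity, and therefore constant.

\medskip
\noindent{\it Step 3. The kernel of $\mathcal D$.}
The operator $\mathcal D$ built from $a,b$ thus has constant coefficients. Letting $z\to\infty$ in \eqref{eq:D}, we see that its characteristic roots are
\[
\tau_1=a^0,\qquad\tau_2=-a^0-b^0,\qquad\tau_3=b^0 .
\]
By \eqref{eq:a0}, $\tau_2-\tau_1=\pa\phi_1(x_0)$ and $\tau_3-\tau_2=\pa\phi_2(x_0)$. By (C2) there is no triple root.

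Each local branch of
\[
\psi=e^{\tau_1z}\prod_{y\in Z}(z-y)^{n_1(y)}
\]
is annihilated by $\pa-a$, and hence by $\mathcal D$. So $\psi$ is entire, and the $n_1(y)$ are integers. Then $\psi$ is $e^{\tau_1z}$ times a polynomial of degree $\sum n_1(y)$, and this degree is smaller than the multiplicity of the root $\tau_1$. Thus $\sum n_1(y)\le1$. If the sum equals $1$, then $\tau_1=\tau_2$ or $\tau_1=\tau_3$. This is (b).

Up to sign, the formal adjoint of $\mathcal D$ is $(\pa+a)(\pa-a-b)(\pa+b)$. It has constant coefficients and annihilates $e^{-\tau_3z}\prod_y(z-y)^{n_2(y)}$. In the same way, the $n_2(y)$ are integers and $\sum n_2(y)\le1$.

Finally, suppose that $n_1(y)=n_2(y)=1$ at some point $y$. Then
\[
T_2=-a'+b'-a^2-ab-b^2=(z-y)^{-2}+O(|z-y|^{-1}),
\]
which is impossible because $T_2$ is constant. This proves (a).
\end{proof}

\subsection{The mass outside the peak}

\begin{prop}\label{prop:outside}
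Assume also (C3). Along a subsequence there is an integer $N\ge0$ such that
\[
-C\Theta\le\rho_1-4\pi\sigma_0-4\pi N\le C\Theta L .
\]
\end{prop}

\begin{proof}
{\it Step 1. Selection of the bubbles.}
Call a point $y\notin B_{r_0}(p)$ \emph{heavy} if $\int_{B^g_{1/t}(y)}f_1\,dv_g>1$. Passing to subsequences, choose heavy points $x^1_t,x^2_t,\dots$ for as long as the new point can be taken to satisfy $t\,d_g(x_t^k,x_t^l)\to\infty$ for all earlier $l$. Since $\rho_1\le M$, the process stops after $N\le M$ steps. Every heavy point is then within distance $C/t$ of some $x_t^k$.

Let $x^k=\lim x_t^k$. Then $\mu_1(\{x^k\})\ge1$, so $x^k\notin\overline B_{21r_0}(p)$ by \eqref{eq:r0}. By Lemma \ref{lem:force} and (C2), $x^k$ is not a critical point of $\phi_2$. Hence $\phi_1(x^k)<0$ and $\phi_2(x^k)<0$, and Proposition \ref{prop:cluster} applies to $x_t^k$ with $\nu_1\ne0$. After moving $x_t^k$ by $O(1/t)$, we have $\nu_1=4\pi\delta_0$ and $\nu_2(\{0\})=0$. By part (b) of that proposition and (C3), $\Delta_g\phi_1(x^k)>0$.

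Fix $\ep>0$ such that $\nu_2(\overline B_{21\ep}(0))=0$ for each $k$, and put $r=\ep/t$. By Lemma \ref{lem:point} and \eqref{eq:small}, the discs $B_r(x^k_t)$ are isolated, and
\[
f_1\le\Theta\qquad\text{outside }B_{r_0}(p)\cup\bigcup_kB_r(x_t^k).
\]
Let $m_k$ be the mass $m$ attached to $B_r(x_t^k)$. Then $m_k\to4\pi$. The supports of the cut-off functions are disjoint, so
\[
\rho_1=4\pi\sigma_0+\sum_{k=1}^Nm_k+O(\Theta).
\]
It remains to prove that $-C\Theta\le m_k-4\pi\le C\Theta L$.

\medskip
\noindent{\it Step 2. The lower bound.}
By \eqref{eq:sub}, Theorem \ref{thm:bol} applies to $\log F_1$ on $B_{2r}(x_t^k)$. On the boundary of this disc $F_1\le\Theta$, and the mass inside tends to $4\pi$. So this mass is at least $4\pi-C\Theta$, and the same holds for $m_k$.

\medskip
\noindent{\it Step 3. The upper bound.}
By \eqref{eq:local}, we have $-\Delta\log\tilde F_1=2\tilde F_1-q_t$ on $B_{5\ep}(0)$, where $q_t\to0$ uniformly. Let $w_t$ solve $\Delta w_t=q_t$ on this disc with zero boundary values. Then $w_t\to0$ in $C^1$, and $v=\log\tilde F_1-w_t$ satisfies $-\Delta v=2e^{w_t}e^v$. By Proposition \ref{prop:cluster}(c), the oscillation of $v$ on $\pa B_{4\ep}(0)$ is bounded. Theorem \ref{thm:li} therefore gives
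\[
c\,\frac{\eta^2}{(\eta^2+|z-z_t|^2)^2}\le\tilde F_1(z)\le C\frac{\eta^2}{(\eta^2+|z-z_t|^2)^2}\qquad\text{on }\overline B_{4\ep}(0),
\]
with $\eta\to0$ and $z_t\to0$. On the boundary circle $\tilde F_1\le\Theta$, so $\eta^2\le C\Theta$. Hence the variance of the bubble satisfies
\[
t^2s^2\le C\int_{B_{4\ep}(0)}|z-z_t|^2\tilde F_1\,dz\le C\eta^2\log\frac1\eta\le C\Theta L .
\]
Lemma \ref{lem:poho} now gives $m_k-4\pi\le C(t^2s^2+\Theta)\le C\Theta L$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[\bf Proof of Theorem \ref{thm:steep}]
(i) Suppose that the statement fails. Then there is a sequence as in Section \ref{sec:setting} for which $\rho_1$ is a fixed element of $4\pi\N_+$. By Proposition \ref{prop:outside}, there is an integer $k$ with
\[
-C\Theta\le k-\sigma_0\le C\Theta L .
\]
If $k\le0$, then $\sigma_0\le C\Theta$. If $k\ge1$, then $1-\sigma_0\le C\Theta L$. Both contradict Proposition \ref{prop:peak}.

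(ii) We claim that there are $\ep\in(0,1]$ and $t_0$ such that, for $t\ge t_0$, no ball $B^g_{\ep/t}(x)$ carries mass greater than $1$ for both $f_1$ and $f_2$. Otherwise there is a sequence as in Section \ref{sec:setting}, together with points $x_t\to x_0$, such that both masses exceed $1$ on a ball around $x_t$ of radius $o(1/t)$. Then $\mu_1(\{x_0\})\ge1$ and $\mu_2(\{x_0\})\ge1$. By Lemma \ref{lem:force} and (C2), neither $\nabla\phi_1$ nor $\nabla\phi_2$ vanishes at $x_0$. So Proposition \ref{prop:cluster} applies. But $\nu_1$ and $\nu_2$ both have an atom at $0$, which contradicts part (a) of that proposition.

Now fix $t\ge t_0$ and $x\in\Si$, and choose $j$ such that $f_j$ has mass at most $1$ on $B^g_{\ep/t}(x)$. Lemma \ref{lem:point}, applied with $\ep/2$, gives $f_j\le t^C$ on $B^g_{\ep/2t}(x)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
If $\Si$ is closed, apply Theorem \ref{thm:steep} to the functions given by Lemma \ref{lem:phi}. If $\pa\Si\ne\emptyset$, take these functions on the double $\hat\Si$, invariant under its reflection. With $\omega$ as in Section \ref{sec:double}, put $V_j=e^{\omega+t\phi_j}$. By Lemma \ref{lem:double}, a solution on $\Si$ with parameter $\rho$ gives a solution on $\hat\Si$ with parameter $2\rho$. Its potentials are $h_je^{t\phi_j}$, where $\log h_j$ is bounded in $C^{2,1}$ uniformly for $\rho\in[0,M]^2$. Since $\rho_1\in2\pi\N_+$ means $2\rho_1\in4\pi\N_+$, both assertions follow from Theorem \ref{thm:steep} on $\hat\Si$.
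\end{proof}

\begin{proof}[\bf Proof of Corollaries \ref{cor:toda} and \ref{cor:mf}]
Necessity follows from Theorem \ref{thm:main}(i); for \eqref{eq:mf} take $\rho=(\beta/2,0)$. Sufficiency is known. By \cite{BJMR}, system \eqref{eq:toda} has a solution on every closed surface of positive genus, for all smooth positive potentials, whenever $\rho_1,\rho_2\in(0,\infty)\setminus4\pi\N_+$. By \cite{Dj}, equation \eqref{eq:mf} has a solution on every closed surface, for every smooth positive $V$, whenever $\beta>8\pi$ and $\beta\notin8\pi\N_+$. For $\beta<8\pi$ a minimizer exists by the Moser--Trudinger inequality.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:blow}]
We may assume that $\rho_1\in\varrho\N_+$. Take the potentials of Theorem \ref{thm:main} with $M>\max(\rho_1,\rho_2)$. Suppose that $f_1^k$ and $f_2^k$ were bounded along a subsequence. By elliptic estimates, the solutions, normalized to have zero mean, would subconverge to a solution with parameter $\rho$. This contradicts (i). By (ii), near any given point one of the two densities is bounded along a subsequence, so its local mass there is zero. The last statement follows from \cite{BJMR}.
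\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:rank}]
Relabel the indices so that $i=1$. Take $\phi_1$, $\phi_2$ and $D$ from Lemma \ref{lem:phi}, with $K>4\pi\max_j(d_1/d_j)$, and put $\phi_j=\phi_2$ for $j\ge2$. By Lemma \ref{lem:double}, it suffices to show that on a closed surface there is no sequence as in Section \ref{sec:setting} with $\rho_1=4\pi$. Suppose that there is one.

We first show that $\mu_1$ has no atom at a point $x_0\in D\setminus\{p\}$. For $j\ge2$, Lemma \ref{lem:force} gives
\[
\mu_j(\{x_0\})\le\frac{4\pi d_1}{d_jK}<1 .
\]
Since $\nabla\phi_2(x_0)\ne0$, we have $\phi_2(x_0)<0$, and Lemma \ref{lem:point} gives $\mu_j(\{x_0\})=0$. As $\nabla\phi_1(x_0)\ne0$, Lemma \ref{lem:force} now gives $\mu_1(\{x_0\})=0$.

Suppose that $\mu_1(\{x_0\})\ge1$ for some $x_0\ne p$. Then $x_0\notin D\cup\overline B_{21r_0}(p)$, and $\Delta_g\phi_1(x_0)>0$. Take a small disc $B$ around $x_0$, disjoint from $B_{20r_0}(p)$, on which \eqref{eq:sub} holds and for which $\mu_1(\overline B\setminus\{x_0\})<1$. By \eqref{eq:small}, $F_1\le\Theta$ on $\pa B$. Theorem \ref{thm:bol} gives $\int_BF_1\,dx\ge4\pi-C\Theta$, and so $\sigma_0\le C\Theta$.

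If there is no such point $x_0$, then \eqref{eq:small} gives $f_1\le\Theta$ outside $B_{r_0}(p)$, and so $1-\sigma_0\le C\Theta$. Both cases contradict Proposition \ref{prop:peak}.
\end{proof}

\section{Appendix}

\subsection{Construction of the potentials}

\begin{lem}\label{lem:phi}
Let $\Si$ be closed and let $K\ge1$. There are smooth functions $\phi_1,\phi_2$ satisfying (C1)--(C3) and a compact neighbourhood $D$ of $p$ with the following properties:
\begin{itemize}
\item $p$ is the only critical point of $\phi_1$ in $D$;
\item $\Delta_g\phi_1>0$ on $\overline{\Si\setminus D}$;
\item $|\nabla\phi_2|>K|\nabla\phi_1|$ on $D$.
\end{itemize}
If $\Si$ has an isometric antiholomorphic involution $\iota$ with a fixed point, then $\phi_1$ and $\phi_2$ can be chosen invariant under $\iota$.
\end{lem}

\begin{proof}
Choose a point $p$ and an isothermal coordinate $z$ centred at $p$. If $\iota$ is given, choose them so that $\iota(p)=p$ and $\iota$ acts by $z\mapsto\bar z$. For large $s_0$, the set $D=\{G(\cdot,p)\ge s_0\}\cup\{p\}$ lies in the chart and contains no critical point of $G(\cdot,p)$. Let $\gamma$ be a smooth function with $\gamma'>0$, such that $\gamma(s)=s$ for $s\le s_0$ and $\gamma(s)=\mathrm{const}-e^{-4\pi s}$ for large $s$. Put
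\[
\phi_1=\gamma\big(G(\cdot,p)\big).
\]
Near $p$, the function $e^{-4\pi G(\cdot,p)}$ is $|z|^2$ times a smooth positive function. So $\phi_1$ is smooth and satisfies (C1), and $p$ is its only critical point in $D$. On $\overline{\Si\setminus D}$ we have $\Delta_g\phi_1=1/|\Si|_g>0$.

These properties survive $C^2$-small perturbations, with $p$ slightly moved. Morse functions are dense, also among invariant functions \cite{Wa}. So we may assume that $\phi_1$ has finitely many critical points.

Choose a smooth function $\psi$, invariant if $\iota$ is given, that equals $\operatorname{Re}z$ near $D$ and has non-zero gradient at the critical points of $\phi_1$ outside $D$. Let $\phi_2$ be a large multiple of $\psi$. Then (C2) holds, and $|\nabla\phi_2|>K|\nabla\phi_1|$ on $D$. Hence $\phi_1+\phi_2$ has no critical point in $D$, and (C3) follows.
\end{proof}

The last paragraph of this proof also applies to the function $\phi_1=(2+\cos x_1)(2+\cos x_2)$ of \eqref{eq:example}. It has four critical points, and a unique non-degenerate maximum at the origin. The set $\{\Delta\phi_1\le0\}$ equals $\{(1+\cos x_1)(1+\cos x_2)\ge1\}$. This is a compact subset of the open square $(-\pi,\pi)^2$, in which the origin is the only critical point.

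\subsection{Surfaces with boundary}\label{sec:double}

Let $\pa\Si\ne\emptyset$, and let $\hat\Si$ be the double of $\Si$, with its antiholomorphic involution $\iota$. Choose a smooth $\iota$-invariant conformal metric $\hat g$ on $\hat\Si$ with $|\Si|_{\hat g}=|\Si|_g$, and write $\hat g=e^\omega g$ on $\Si$. Let $\theta$ be a solution of
\[
-\Delta_g\theta=\frac{e^\omega-1}{|\Si|_g}\ \text{ in }\mathring\Si,\qquad\pa_{\nu_g}\theta=0\ \text{ on }\pa\Si .
\]
It is smooth up to the boundary and has zero normal derivative. Hence its even extension belongs to $C^{2,1}(\hat\Si)$.

\begin{lem}\label{lem:double}
Let $\phi_j$ be smooth $\iota$-invariant functions on $\hat\Si$, and let $u$ solve \eqref{eq:gen} on $\Si$ with $V_j=e^{\omega+t\phi_j}$. Then the even extension of $\hat u_j=u_j-(A\rho)_j\theta$ solves \eqref{eq:gen} on $(\hat\Si,\hat g)$, with parameter $2\rho$ and potentials $h_je^{t\phi_j}$, where $h_j=e^{(A\rho)_j\theta}$. On $\Si$ its densities are $\hat f_j=e^{-\omega}f_j$.
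\end{lem}

\begin{proof}
On $\Si$ we have $V_je^{u_j}dv_g=h_je^{t\phi_j}e^{\hat u_j}dv_{\hat g}$, which gives the formula for $\hat f_j$. Moreover,
\[
-\Delta_{\hat g}\hat u_i=e^{-\omega}\sum_jA_{ij}\Big(f_j-\frac{\rho_je^\omega}{|\Si|_g}\Big)=\sum_jA_{ij}\Big(\hat f_j-\frac{2\rho_j}{|\hat\Si|_{\hat g}}\Big).
\]
The normal derivative of $\hat u_i$ vanishes on $\pa\Si$. So the even extension is a weak, and hence classical, solution on $\hat\Si$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} C. Bandle. {\em Isoperimetric inequalities and applications}. Pitman, Boston, 1980.

\bibitem{BJMR} L. Battaglia, A. Jevnikar, A. Malchiodi, and D. Ruiz. A general existence result for the Toda system on compact surfaces. {\em Adv. Math.}, 285:937--979, 2015.

\bibitem{BaMal} L. Battaglia and A. Malchiodi. Existence and non-existence results for the $SU(3)$ singular Toda system on compact surfaces. {\em J. Funct. Anal.}, 270:3750--3807, 2016.

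\bibitem{BaMan} L. Battaglia and G. Mancini. A note on compactness properties of the singular Toda system. {\em Rend. Lincei Mat. Appl.}, 26:299--307, 2015.

\bibitem{BM} H. Brezis and F. Merle. Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. {\em Comm. Partial Differential Equations}, 16:1223--1253, 1991.

\bibitem{Ca} A. Carlotto. On the solvability of singular Liouville equations on compact surfaces of arbitrary genus. {\em Trans. Amer. Math. Soc.}, 366:1237--1256, 2014.

\bibitem{CL02} C.-C. Chen and C.-S. Lin. Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces. {\em Comm. Pure Appl. Math.}, 55:728--771, 2002.

\bibitem{CL03} C.-C. Chen and C.-S. Lin. Topological degree for a mean field equation on Riemann surfaces. {\em Comm. Pure Appl. Math.}, 56:1667--1727, 2003.

\bibitem{DPR} T. D'Aprile, A. Pistoia, and D. Ruiz. A continuum of solutions for the $SU(3)$ Toda system exhibiting partial blow-up. {\em Proc. Lond. Math. Soc.}, 111:797--830, 2015.

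\bibitem{DJLW} W. Ding, J. Jost, J. Li, and G. Wang. The differential equation $\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface. {\em Asian J. Math.}, 1:230--248, 1997.

\bibitem{Dj} Z. Djadli. Existence result for the mean field problem on Riemann surfaces of all genuses. {\em Commun. Contemp. Math.}, 10:205--220, 2008.

\bibitem{HAB} Z. Hu, M. Ahmedou, and T. Bartsch. Partial blow-up phenomena in the $SU(3)$ Toda system on Riemann surfaces. Preprint on arXiv, 2024.

\bibitem{HJM} Z. Hu, A. Jevnikar, and S.-H. Moon. On solutions for singular Toda system on surfaces with boundary. arXiv:2610.36548, 2026.

\bibitem{HWZ} Z. Hu, H. Wang, and L. Zhang. Degree formulas for singular Toda systems of Keller--Segel type on Riemann surfaces with boundary. arXiv:2612.00743, 2026.

\bibitem{HZ} Z. Hu and M. Zhu. Blow-up solutions for general Toda systems on Riemann surfaces. arXiv:2602.04777, 2026.

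\bibitem{JLW} J. Jost, C.-S. Lin, and G. Wang. Analytic aspects of the Toda system: II. Bubbling behavior and existence of solutions. {\em Comm. Pure Appl. Math.}, 59:526--558, 2006.

\bibitem{KW} J. L. Kazdan and F. W. Warner. Curvature functions for compact 2-manifolds. {\em Ann. of Math.}, 99:14--47, 1974.

\bibitem{LLWYZ} Y. Lee, H. Li, J. Wei, W. Yang, and L. Zhang. The topological degree of the regular $SU(3)$ Toda system. arXiv:2611.20013, 2026.

\bibitem{LiLi} J. Li and Y. Li. Solutions for Toda systems on Riemann surfaces. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 4:703--728, 2005.

\bibitem{Li} Y. Y. Li. Harnack type inequality: the method of moving planes. {\em Comm. Math. Phys.}, 200:421--444, 1999.

\bibitem{LW} C.-S. Lin and C.-L. Wang. Elliptic functions, Green functions and the mean field equations on tori. {\em Ann. of Math.}, 172:911--954, 2010.

\bibitem{LWY} C.-S. Lin, J. Wei, and D. Ye. Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources. {\em Invent. Math.}, 190:169--207, 2012.

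\bibitem{MP} G. Mondello and D. Panov. Spherical surfaces with conical points: systole inequality and moduli spaces with many connected components. {\em Geom. Funct. Anal.}, 29:1110--1193, 2019.

\bibitem{MV} E. Mukhin and A. Varchenko. Critical points of master functions and flag varieties. {\em Commun. Contemp. Math.}, 6:111--163, 2004.

\bibitem{Nie} Z. Nie. Analysis of blowup masses in constant-coefficient Toda systems: $W$-invariants and Weyl orbits. arXiv:2610.38905, 2026.

\bibitem{Su} T. Suzuki. Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 9:367--397, 1992.

\bibitem{Wa} A. G. Wasserman. Equivariant differential topology. {\em Topology}, 8:127--150, 1969.

\bibitem{Wi} E. Witten. Supersymmetry and Morse theory. {\em J. Differential Geom.}, 17:661--692, 1982.

\bibitem{Yang} Y. Yang. {\em Solitons in field theory and nonlinear analysis}. Springer, New York, 2001.

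\bibitem{Zhu} X. B. Zhu. Solutions for Toda system on Riemann surface with boundary. {\em Acta Math. Sin. (Engl. Ser.)}, 27:1501--1520, 2011.

\end{thebibliography}
\end{document}
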